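\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bragg}{\mathcal{S}}
\newcommand{\ev}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vL}{\varLambda}
\newcommand{\dif}{\widehat{\gamma}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Moments and polynomials]{Moments and Polynomials\\
for Uniformly Discrete Point Processes\\
with Pure Point Diffraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenz and Moody proved that an ergodic uniformly discrete point process with pure
point diffraction is determined by its moments of orders $2,\dots,2n+1$ if every
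eigenvalue is a sum of $n$ Bragg peak positions. We give a short proof that uses
neither phases nor cycles. The hypothesis makes the polynomials of degree $n$
dense in $L^2$, and the theorem then follows by expanding one square. The proof
gives uniqueness among all uniformly discrete point processes, whether or not
they are ergodic or stationary. A periodic example shows that the order $2n+1$
cannot be lowered.
\end{abstract}

\maketitle

\section{The Setting}

\subsection{Quasicrystals and their correlations}
A diffraction pattern records only the $2$-point correlation of a structure, and
different structures can have the same one. How many higher correlations are
needed to tell them apart? For ergodic uniformly discrete point processes with
pure point diffraction, Lenz and Moody gave an answer in terms of the Bragg
spectrum $\Bragg$ and the dynamical spectrum $\ev$. If every element of $\ev$ is
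a sum of $n$ elements of $\Bragg$, then the moments of orders $2,\dots,2n+1$
determine the process \cite[Thm.~2.8]{LM}.

We prove this theorem (Thm.~\ref{main}) in two steps. Regard the linear statistics
$N_f(\vL)=\sum_{x\in\vL}f(x)$ as polynomials of degree one in the point set $\vL$.
The spectral hypothesis implies that the polynomials of degree at most $n$ are
dense in $L^2$ (Lemma~\ref{dense}). Any uniformly discrete process with this
density property is determined by its moment of order $2n+1$
(Lemma~\ref{unique}). The second step involves no dynamics. It works because
$N_g^2=N_{g^2}$ has degree one when $g$ has small support.

\subsection{Background}
The usual approach to such results is to reconstruct Fourier phases. Adler and
Konheim \cite{AK} did this for integrable functions on a locally compact Abelian
group; see \cite{GM,AB} for periodic structures and recent refinements. Mermin
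\cite{Mermin} proposed a formal version for quasicrystals, and Deng and Moody
\cite{DM2} carried it out for model sets with real internal spaces.

The proof in \cite{LM} also goes through phases. It embeds the $L^2$-space of the
diffraction in that of the process, attaches a canonical eigenfunction to each
Bragg peak, and records the phases of their products in a function on the cycles
of a Cayley graph. Iterated limits translate between this function and the
moments, and a reduction of long cycles to short ones completes the argument.
This framework was developed in \cite{LM2} into a classification of pure point
processes. None of it is used here.

The ideas that we do borrow are the following. Formula \eqref{dworkin} is
Dworkin's argument \cite{Dworkin}. Lemma~\ref{dense} is the known proof that pure
point diffraction forces pure point dynamical spectrum
(\cite{LMS,BL}, \cite[Cor.~2.2]{LM}), with the degrees counted.
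Lemma~\ref{unique} is modelled on the flat extension principle of Curto and
Fialkow \cite{CF} for truncated moment problems. Its mechanism, that control of
the square of an operator makes a subspace invariant, is familiar from
multiplicative domains \cite{Choi}. Our contribution is to see that, together
with uniform discreteness, this replaces the whole analysis of phases.

Apart from the standard facts recalled below to set up the definitions, we need
only the spectral theorem and the Stone--Weierstrass theorem.

\subsection{Point processes and polynomials}
Fix $r>0$, and let $\cD$ be the space of subsets of $\RR^d$ in which distinct
points are at distance at least $r$. Its local topology is the weakest one for
which all the functions
\[ N_f(\vL)=\sum_{x\in\vL}f(x), \qquad f\in C_c(\RR^d), \]
are continuous. It is compact and metrizable, and translation acts continuously
on it; see \cite{BL,DM1}. In particular each $N_f$ is bounded. A {\bf uniformly
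discrete point process} is a Borel probability measure $\mu$ on $\cD$. When two
processes are compared, we take the smaller of their two values of $r$. We write
$\mu(u)=\int u\,d\mu$.

\begin{definition}
$\cP_m$ is the complex linear span of the products of at most $m$ functions $N_f$,
including the empty product $1$. The elements of $\cP=\bigcup_m\cP_m$ are called
{\bf polynomials}.
\end{definition}

The algebra $\cP$ separates points and is closed under conjugation, so it is dense
in $C(\cD)$ by the Stone--Weierstrass theorem. Hence $\cP$ is dense in $L^2(\mu)$,
and two processes that agree on $\cP$ are equal.

Call $g\in C_c(\RR^d)$ a {\bf bump} if $g\ge0$ and its support has diameter less
than $r$. By a partition of unity, every $f\in C_c(\RR^d)$ is a linear combination
of bumps. The support of a bump contains at most one point of any $\vL\in\cD$, so
\begin{equation}\label{square}
 N_g^2=N_{g^2}\qquad\text{for every bump } g.
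\end{equation}

The $m$th {\bf moment} of $\mu$ is the measure $\mu_m$ on $(\RR^d)^m$ given by
$\mu_m(f_1\otimes\dots\otimes f_m)=\mu(N_{f_1}\cdots N_{f_m})$. By \eqref{square},
$N_g=N_{\sqrt g}\,N_{\sqrt g}$ for a bump $g$, so $\mu_m$ determines
$\mu_1,\dots,\mu_{m-1}$. Thus
\begin{equation}\label{agree}
 \mu_m=\nu_m \quad\Longleftrightarrow\quad \mu \text{ and } \nu \text{ agree on } \cP_m .
\end{equation}

\subsection{Correlations and diffraction}
Now let $\mu$ be {\bf ergodic}, by which we mean invariant and ergodic under
translations. Put $C_R=(-R/2,R/2)^d$. The {\bf correlations} of $\mu$ are the
measures
\[ \gamma^{(m+1)}(F)=\lim_{R\to\infty}\frac1{\vol C_R}
 \sum_{x,y_1,\dots,y_m\in\vL\cap C_R}F(y_1-x,\dots,y_m-x),
 \qquad F\in C_c((\RR^d)^m). \]
These limits exist and are independent of $\vL$ for $\mu$-almost all $\vL$
\cite{DM1}. They determine the moments:
\begin{equation}\label{corr}
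 \mu(N_{f_0}\cdots N_{f_m})=\gamma^{(m+1)}(F),\qquad
 F(y_1,\dots,y_m)=\int f_0(s)\prod_{j=1}^m f_j(s+y_j)\,ds .
\end{equation}
Indeed, the mean of $(N_{f_0}\cdots N_{f_m})(-t+\vL)$ over $t\in C_R$ differs from
the average defining $\gamma^{(m+1)}(F)$ only through points within a bounded
distance of $\partial C_R$. The difference is therefore $O(1/R)$, uniformly in
$\vL$. Integrating over $\vL$ and using invariance and bounded convergence gives
\eqref{corr}.

Write $\gamma=\gamma^{(2)}$ and $\tilde h(x)=\overline{h(-x)}$. For $m=1$,
\eqref{corr} reads $\langle N_f,N_h\rangle=\gamma(f*\tilde h)$, so $\gamma$ is
positive definite. Its Fourier transform $\dif$, the {\bf diffraction}, is the
positive measure with
$\gamma(f*\tilde h)=\int\widehat f\;\overline{\widehat h}\,d\dif$ for all
$f,h\in C_c(\RR^d)$ \cite[\S4]{BF}. Translations act unitarily on $L^2(\mu)$ by
$(T_tu)(\vL)=u(-t+\vL)$, and $T_tN_f=N_{f(\cdot-t)}$. Hence
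\begin{equation}\label{dworkin}
 \langle T_tN_f,N_f\rangle=\int e^{-2\pi i k\cdot t}\,|\widehat f(k)|^2\,d\dif(k).
\end{equation}
In other words, the spectral measure of $N_f$ is $|\widehat f|^2\,\dif$.

\begin{definition}
The {\bf dynamical spectrum} $\ev$ is the set of $k\in\RR^d$ for which some
nonzero $u\in L^2(\mu)$ satisfies $T_tu=e^{-2\pi i k\cdot t}u$ for all $t$. The
{\bf Bragg spectrum} is $\Bragg=\{k:\dif(\{k\})>0\}$, and the elements of
$\ev\setminus\Bragg$ are the {\bf extinctions}. We write $n\Bragg$ for the sumset
$\Bragg+\dots+\Bragg$ with $n\ge1$ terms.
\end{definition}

By ergodicity, the eigenspace of each $k\in\ev$ is spanned by one function $e_k$
with $|e_k|=1$. Consequently $\ev$ is a group, and $e_ke_l$ is a nonzero multiple
of $e_{k+l}$.

\section{Eigenfunctions and polynomials}

\subsection{Polynomials of bounded degree}

\begin{lemma}\label{dense}
Let $\mu$ be ergodic, with $\dif$ a pure point measure and $n\Bragg=\ev$. Then
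$\cP_n$ is dense in $L^2(\mu)$.
\end{lemma}

\begin{proof}
For a set $A$ of bounded functions, let $[A]$ be its closed linear span in
$L^2(\mu)$. Multiplication by a bounded function is continuous on $L^2(\mu)$.
Applying this first to the elements of $B$ and then to $u$, we see that
\begin{equation}\label{product}
 u\in[A] \text{ bounded},\quad v\in[B] \quad\Longrightarrow\quad uv\in[AB].
\end{equation}

Let $E=\{e_k:k\in\ev\}$. By \eqref{dworkin}, each $N_f$ has a pure point spectral
measure, so $N_f\in[E]$. Since $1\in[E]=[EE]$, \eqref{product} gives
$\cP\subset[E]$.

For $k\in\Bragg$, choose $f$ with $\widehat f(k)\ne0$. The spectral measure of
$N_f$ has an atom at $k$, so the projection of $N_f$ to the eigenspace of $k$ is a
nonzero multiple of $e_k$. The closed subspace $[\cP_1]$ is translation invariant
and is therefore preserved by spectral projections. Hence $e_k\in[\cP_1]$. By
hypothesis, every element of $E$ is a multiple of a product of $n$ such functions,
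so $E\subset[\cP_n]$ by \eqref{product}.

Thus $\cP\subset[E]\subset[\cP_n]$, and $\cP$ is dense.
\end{proof}

\begin{lemma}\label{unique}
Let $\mu$ and $\nu$ be any uniformly discrete point processes. If $\cP_n$ is dense
in $L^2(\mu)$ and $\mu_{2n+1}=\nu_{2n+1}$, then $\mu=\nu$.
\end{lemma}

\begin{proof}
By \eqref{agree}, $\mu$ and $\nu$ agree on $\cP_{2n+1}$. Let $V$ be the closure of
$\cP_n$ in $L^2(\mu+\nu)$. For a bump $g$ and $p,q\in\cP_n$, \eqref{square} gives
\begin{equation}\label{key}
 |N_g\,p-q|^2=N_{g^2}\,|p|^2-N_g\,(p\bar q+\bar pq)+|q|^2\;\in\;\cP_{2n+1}.
\end{equation}
Therefore
\[ \int|N_g\,p-q|^2\,d(\mu+\nu)=2\int|N_g\,p-q|^2\,d\mu . \]
By density, the right side can be made arbitrarily small by the choice of $q$. So
$N_g\cP_n\subset V$, and $N_gV\subset V$ because $N_g$ is bounded. The functions
$N_g$ generate $\cP$ and $1\in V$, so $\cP\subset V$.

The functional $u\mapsto\mu(u)-\nu(u)$ is continuous on $L^2(\mu+\nu)$ and vanishes
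on $\cP_n$. It therefore vanishes on $V$, hence on $\cP$, and $\mu=\nu$.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{main}
Let $\mu$ be an ergodic uniformly discrete point process with pure point
diffraction, and suppose that $n\Bragg=\ev$. Then $\mu$ is uniquely determined by
its moments $\mu_2,\dots,\mu_{2n+1}$. In fact, every uniformly discrete point
process $\nu$ with $\nu_{2n+1}=\mu_{2n+1}$ is equal to $\mu$.
\end{theorem}

\begin{proof}
Lemma~\ref{dense} supplies the density required in Lemma~\ref{unique}.
\end{proof}

\begin{coro}
Under the same hypotheses, $\gamma^{(2n+1)}$ determines $\mu$ among the ergodic
uniformly discrete point processes. If there are no extinctions, the $3$-point
correlation suffices.
\end{coro}

\begin{proof}
By \eqref{corr}, $\gamma^{(2n+1)}$ determines $\mu_{2n+1}$. The absence of
extinctions is the case $n=1$.
\end{proof}

\section{A periodic example}

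This section is not needed for the proof. It shows that the order $2n+1$ is best
possible. Examples in which low correlations fail to determine a structure are
given in \cite{GM,DM2,DM3}. Ours uses the standard fact that $2n+1$ random signs
with prescribed product are $2n$-wise independent.

\begin{prop}
For each $n\ge1$ there are two distinct ergodic uniformly discrete point processes
in $\RR^{2n}$, both with pure point diffraction and $n\Bragg=\ev$, whose moments
agree up to order $2n$.
\end{prop}

\begin{proof}
Let $d=2n$, let $v_1,\dots,v_d$ be the standard basis, and put
$v_0=v_1+\dots+v_d$. Choose $\tau\in\RR^d$ with $1,\tau_1,\dots,\tau_d$ rationally
independent. For $\sigma=(\sigma_0,\dots,\sigma_d)\in\{\pm1\}^{d+1}$ define the
$2\ZZ^d$-periodic set
\[ \vL_\sigma=\bigcup_{j=0}^d\,\{\,j\tau+x \,:\, x\in\ZZ^d,\ (-1)^{v_j\cdot x}=\sigma_j\}. \]
The integer translates of $\vL_\sigma$ are exactly the $\vL_{\sigma'}$ with
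$\prod\sigma'_j=\prod\sigma_j$. No other translation carries $\vL_\sigma$ to a set
$\vL_{\sigma'}$, since it would have to preserve $\{0,\tau,\dots,d\tau\}+\ZZ^d$.
Let $\mu^\pm$ be the law of $s+\vL_\sigma$, where $s$ is uniform in $[0,1)^d$ and,
independently, $\sigma$ is uniform subject to $\prod\sigma_j=\pm1$. These are the
uniform measures on two different translation orbits. They are therefore distinct
and ergodic, and $\ev\subset\frac12\ZZ^d$ for both.

By Poisson summation, $\dif=\sum_{k\in\frac12\ZZ^d}|c(k)|^2\delta_k$, where
$c(k)=2^{-d}\sum_{x\in\vL_\sigma/2\ZZ^d}e^{-2\pi i k\cdot x}$. We find
\[ c(k)=\begin{cases}
 \frac12\sum_{j=0}^d e^{-2\pi i j\,k\cdot\tau} & \text{if } k\in\ZZ^d,\\[2pt]
 \frac12\,\sigma_j\, e^{-2\pi i j\,k\cdot\tau} & \text{if } k\in\frac12v_j+\ZZ^d,\\[2pt]
 0 & \text{otherwise.}
 \end{cases} \]
The geometric sum never vanishes, because $k\cdot\tau$ is irrational for
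$k\in\ZZ^d\setminus\{0\}$. So $\Bragg=\frac12\{0,v_0,\dots,v_d\}+\ZZ^d$. Modulo
$2$, an integer vector with $w$ odd coordinates is a sum of $w$ of the $v_j$, and
also of the other $2n+1-w$. One of these two numbers is at most $n$. Hence
$n\Bragg=\frac12\ZZ^d=\ev$.

Finally, for fixed $s$, $N_f(s+\vL_\sigma)$ is a sum of terms that each depend on
one sign. An element of $\cP_{2n}$ is thus a sum of terms that each depend on at
most $2n$ signs. Under either constraint, any $2n$ of the signs are independent
and uniform. So $\mu^+$ and $\mu^-$ agree on $\cP_{2n}$.
\end{proof}

\section{Final comments}

Lenz and Moody ask why odd orders appear in their theorem. Identity \eqref{key}
gives one explanation. The square $|N_g\,p-q|^2$ has formal degree $2n+2$, and
uniform discreteness lowers this by one. The example shows that no further saving
is possible in general. Its dimension grows with $n$, and we make no claim about
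sharpness in a fixed dimension.

The proof in \cite{LM} compares the cycle functions of two processes, so both must
be ergodic. Here the spectral theory is applied to $\mu$ alone, and only in
Lemma~\ref{dense}. This is why the competing process $\nu$ in Thm.~\ref{main} need
not be ergodic or even stationary.

\end{document}
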